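# String Inference from Runs over Small Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The runs, or maximal repetitions, of a string describe all of its periodic structure. We study the inverse of computing them: given a set of runs and an alphabet size $k$, find a string of length $n$ that has exactly those runs. This is known to be easy for $k=2$ and NP-complete for $k\ge 4$. The case $k=3$ was left open in 2010.

We settle that case and determine how much time the problem needs. (1) We give an algorithm that runs in time $2^{n/2^{\Omega(\sqrt{\log n})}}$ for every alphabet size. (2) We prove NP-completeness for every fixed $k\ge3$, by a reduction that rules out time $2^{n/2^{c\sqrt{\log n}}}$ for a constant $c$ under the Exponential Time Hypothesis. Under that hypothesis the time complexity is therefore $2^{n/2^{\Theta(\sqrt{\log n})}}$ for every alphabet with at least three letters.

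**Keywords:** runs, squares, string inference, NP-hardness, subexponential algorithm, Exponential Time Hypothesis

## 1 Introduction

A run is a periodic substring that is at least twice as long as its smallest period and cannot be extended with the same period. We write it as a triple $(b,e,p)$, where $[b..e)$ is its interval and $p$ its smallest period. For example, the runs of $aabaabab$ are $(0,2,1)$, $(3,5,1)$, $(0,7,3)$ and $(4,8,2)$. A string of length $n$ has fewer than $n$ runs [1], and over an integer alphabet they can be found in linear time [1,12]. They are the standard compact description of all squares and higher powers in a string.

Matsubara, Ishino and Shinohara [13] asked which sets of triples are the runs of some string, and found that the difficulty depends on the alphabet. With unlimited letters, one can make two positions equal only when the runs demand it. With two letters, the runs of period one tell which neighbors are equal, and this fixes the string up to renaming. Both cases take polynomial time. For every fixed alphabet of at least four letters, they proved the problem NP-complete.

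Three letters is the remaining case. It is also the smallest alphabet over which squares can be avoided in arbitrarily long strings [14]. A hardness proof has little room here. The same three letters must encode the choices, separate them from each other, and keep unintended squares from appearing for some choices but not for others.

In the problem *String Inference from Runs* (SIR), the input consists of an integer $n$ in unary, a set $R$ of triples, and an integer $k$. The question is whether some string of length $n$ over $k$ letters has $R$ as its set of runs. Such a string is a *solution*. When $k$ is fixed, we call the problem $k$-SIR.

**Our Contribution.** We first show that SIR can be solved in time $2^{O(n/2^{\sqrt{\log n}/7})}$, even when $k$ is part of the input (Theorem 1). The algorithm finds a solution if there is one, so it also finds the smallest possible alphabet. It rests on a structural fact. If all equalities between the letters of a string are forced by its runs, then deleting a $2^{-\Omega(\sqrt{\log n})}$ fraction of $n$ letters splits the graph of nearby letters into small components.

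We then prove that $k$-SIR is NP-complete for every $k\ge3$ (Theorem 3), which completes the classification by alphabet size. The reduction starts from graph coloring. A square can only compare adjacent substrings, so the difficulty is to carry the color of a vertex cheaply to all of its edges. We show that arbitrary equalities can be enforced by squares while increasing the length from $N$ to only $N2^{O(\sqrt{\log N})}$ (Theorem 2). This gives a lower bound under the Exponential Time Hypothesis (ETH) that matches the algorithm up to the constant in front of $\sqrt{\log n}$. We do not determine that constant.

**Related Work.** String inference has been studied for many structures, including border arrays [7], suffix arrays [2] and prefix tables [4], for which it is tractable, and longest-previous-factor arrays, for which it is NP-hard [9]. For runs, the closest work is [13]. The free string of Section 2 is essentially their solution for unbounded alphabets, and the idea of reducing from graph coloring is also theirs. We know of no earlier $2^{o(n)}$-time algorithm for any fixed $k\ge3$, nor of a lower bound of the form $2^{n^{1-o(1)}}$ for any $k$.

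Our algorithm uses three familiar tools: Karp–Rabin fingerprints [11], sampling by difference covers [3], and the separate counting of periodic and nonperiodic repeats, as in the analysis of runs and gapped repeats [5,8]. We prove the versions that we need.

## 2 Basic notions

Strings are indexed from zero and logarithms are binary. We use the periodicity lemma [6]: a string with periods $p$ and $q$ and length at least $p+q$ has period $\gcd(p,q)$.

A *run* of $w[0..n)$ is a triple $(b,e,p)$ such that $w[b..e)$ has smallest period $p$, $e-b\ge2p$, and $[b..e)$ cannot be extended in either direction keeping period $p$. A *square* of $w$ is a pair $(i,p)$ with $p\ge1$ and $w[i..i+p)=w[i+p..i+2p)$. Its *period* is $p$, its *first half* is $[i..i+p)$, and it *matches* each position $z$ of the first half with $z+p$. The sets of runs and squares are denoted by $\mathrm{Runs}(w)$ and $\mathrm{Sq}(w)$.

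**Lemma 1.** *For strings $w,w'$ of equal length, $\mathrm{Runs}(w)=\mathrm{Runs}(w')$ if and only if $\mathrm{Sq}(w)=\mathrm{Sq}(w')$.*

*Proof.* A pair $(i,p)$ is a square exactly when $[i..i+2p)$ lies in a run whose period divides $p$. Conversely, an interval of length at least $2p$ has period $p$ exactly when $(i,p)$ is a square for every $[i..i+2p)$ inside it. Thus the squares determine the runs. ∎

Two positions of $w$ are *linked* if they are equal or connected by a chain of pairs, each matched by some square of $w$. Linked positions carry the same letter, both in $w$ and in every string that has all the squares of $w$. In a substring with period $p$ and length at least $2p$, any two positions at distance $p$ are linked.

Given $n$ and $R$, take the smallest equivalence relation on $[0..n)$ that relates $z$ and $z+p$ whenever both lie in $[b..e)$ for some $(b,e,p)\in R$. Its classes are called *variables*. The *free string* $F$ has at each position the variable containing that position. An *assignment* $\chi$ maps variables to $\Sigma=\{0,\dots,k-1\}$. A square of $\chi(F)$ is *new* if it is not a square of $F$.

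**Lemma 2.** *If $\mathrm{Runs}(F)\ne R$, there is no solution. Otherwise the solutions are exactly the strings $\chi(F)$ without new squares.*

*Proof.* A solution $w$ is constant on each class, so $w=\chi(F)$ for some $\chi$, and $\mathrm{Sq}(F)\subseteq\mathrm{Sq}(w)$. Each square of $w$ lies in a run of $R$ whose period divides its own, so it is also a square of $F$. Hence $\mathrm{Sq}(w)=\mathrm{Sq}(F)$ and $\mathrm{Runs}(F)=R$. The converse follows from Lemma 1. ∎

**Example 1.** For $n=7$ and $R=\{(0,5,2)\}$, the free string is $ABABACD$. The string $0101021$ is a solution. There is no binary solution, because assigning to $C$ the letter of either $A$ or $B$ creates a new square.

### 2.1 Matches

A *match* with *shift* $p\ge1$ in $w$ is a maximal nonempty interval $[i..j)\subseteq[0..n-p)$ with $w[i..j)=w[i+p..j+p)$.

Let $h\ge16$ and $P\ge h$ be powers of two. A *$P$-match* is a match of length at least $P/2$ with shift in $[P..2P)$. It is *periodic* if $w[i..j)$ has a period at most $P/h$. A run is *$P$-dense* if it has length at least $P/4$ and period at most $P/h$. A periodic $P$-match lies in a $P$-dense run, and so does its shifted copy. The following bounds are proved in the appendix.

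**Lemma 3.** *A string of length $n$ has $O(n/P)$ $P$-dense runs and $O(hn/P)$ nonperiodic $P$-matches. The implied constants are absolute.*

## 3 Algorithm for SIR

By Lemma 2, we may assume that $\mathrm{Runs}(F)=R$ and look for an assignment without new squares. We may also assume that $k\le n$ and that $n$ exceeds any fixed constant. Put
$$s=\left\lfloor\tfrac16\sqrt{\log n}\right\rfloor\ge4,\qquad h=2^s,\qquad \Delta=h^2 .$$
A square is *short* if its period is less than $2\Delta$, and *long* otherwise. We exclude new long squares by a small linear sketch, and new short squares by breaking the instance into small parts.

### 3.1 Long squares

Let $S$ be the set of positions $x$ such that $x\bmod\Delta<h$ or $h$ divides $x$. Then $|S|=O(n/h)$. Whenever $p\ge\Delta$ and $i+2p\le n$, there is $x\in[i..i+\Delta)$ with $x\in S$ and $x+p\in S$: choose $x$ with $x\bmod\Delta=(-p)\bmod h$.

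Let $\pi$ be a prime and $w=\chi(F)$. The *$\pi$-sketch* of $\chi$ is the vector of fingerprints
$$\Big(\sum_{j<P/2}w[x+j]\,k^j\Big)\bmod\pi ,$$
taken over all $x\in S$ and all powers of two $P\ge2\Delta$ with $x+P/2\le n$. It has $O(n\log n/h)$ entries. Modulo $\pi$, it is a sum of contributions from the individual variables.

**Lemma 4.** *Let $\chi(F)$ be a solution. There are a prime $\pi\le n^4$ and a set $\Gamma_1$ of $O(n\log n/h)$ variables with the following property. If $\chi'$ agrees with $\chi$ on $\Gamma_1$ and has the same $\pi$-sketch, then $\chi'(F)$ has no new long square.*

*Proof.* Let $w=\chi(F)$ and $w'=\chi'(F)$. There are $O(n^2\log n)$ pairs of equally long substrings of $w$ that enter the sketch. If the two differ, the difference of their values in base $k$ has at most $n\log n$ prime factors. So some prime $\pi\le n^4$ gives different fingerprints to all unequal pairs.

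For each power of two $P$ with $2\Delta\le P\le n$, put the following into $\Gamma_1$:

- for each nonperiodic $P$-match $[i..j)$ of $w$ with shift $p$, the variables at $i-1$, $j$, $i-1+p$ and $j+p$;
- for each $P$-dense run of $w$, the variables inside it and at the two positions next to it.

Positions outside the string are ignored. A run of $w$ is also a run of $F$, so a $P$-dense run contains at most $P/h$ variables. By Lemma 3, each $P$ contributes $O(hn/P+n/h)=O(n/h)$ variables. Now for *every* $P$-match of $w$, periodic or not, $\Gamma_1$ contains the variables at the four positions in the first item.

Suppose that $P\le p<2P$ with $P\ge2\Delta$, that $i+2p\le n$, and that $(i,p)$ is not a square of $F$. Then it is not a square of $w$. Choose $x\in[i..i+\Delta)$ with $x,x+p\in S$. The interval $[x..x+P/2)$ lies in $[i..i+p)$.

If $w[x..x+P/2)\ne w[x+p..x+p+P/2)$, the two fingerprints differ. Since the sketches agree, these substrings also differ in $w'$.

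Otherwise $[x..x+P/2)$ lies in a $P$-match of $w$ with shift $p$. This match does not contain all of $[i..i+p)$, so some position $z\in[i..i+p)$ is next to it and satisfies $w[z]\ne w[z+p]$. Both variables are in $\Gamma_1$, so $w'[z]\ne w'[z+p]$.

In both cases $(i,p)$ is not a square of $w'$. ∎

### 3.2 Short squares

Let $G_F$ be the graph on the variables in which two variables are adjacent if they occur in $F$ at distance less than $4\Delta$. The variables in any interval that could hold a short square are pairwise adjacent. Our goal is to cut $G_F$ into small components.

Call a run of $F$ *light* if it contains a variable with fewer than $h$ occurrences in $F$. For every power of two $P\ge\Delta$, there are $O(hn/P)$ light runs with period in $[P..2P)$. Indeed, such a run $(b,e,p)$ gives the $P$-match $[b..e-p)$, which contains all variables of the run and has length at least $P$. If the match were periodic, each of its variables would occur at least $h$ times. So it is nonperiodic, and Lemma 3 applies.

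For each power of two $P$ with $\Delta\le P\le n$, the *guards of scale $P$* are the following points:

1. the multiples of $P$ in $[0..n]$;
2. the points $b$ and $e-p$, for each light run $(b,e,p)$ with $P\le p<2P$;
3. the two ends of each *$P$-region*. Here we take the union of all light runs with period in $[P/\Delta..2P)$, and a $P$-region is a maximal interval of this union that contains a light run with period in $[P..2P)$.

There are $O(hn/P)$ guards of scale $P$. Let $\Gamma_2$ consist of all variables with at least $h$ occurrences, and all variables that occur within distance $2P/\Delta$ of a guard of scale $P$, for some $P$. Since $\Delta=h^2$,
$$|\Gamma_2|=O(n\log n/h).$$

A position *survives* if its variable is not in $\Gamma_2$. Any run containing a surviving position is light. We connect surviving positions by two kinds of edges. A *step* joins two positions at distance less than $4\Delta$. A *move* joins $y$ and $y+p$ when both lie in one run of period $p$. The *length* of an edge is the distance between its ends.

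By the definition of $F$, all occurrences of a variable outside $\Gamma_2$ are connected by moves. So the components of this graph on positions correspond to the components of $G_F-\Gamma_2$.

Let $B_t(x)$ be the set of positions reachable from $x$ by edges of length less than $t$. Write $x\equiv_r x'$ if $x=x'$, or if the substrings $F[x-r..x+r]$ and $F[x'-r..x'+r]$ both exist and are equal.

**Lemma 5.** *Let $x$ be a surviving position, and let $t$ be a power of two with $\Delta^3\le t\le n/\Delta$.*

1. *Every position of $B_t(x)$ is at distance less than $t\Delta$ from $x$.*
2. *If $y,y'$ are joined by a move of length $p\ge\Delta$, then $y\equiv_{\lfloor p/\Delta\rfloor}y'$.*
3. *If some position of $B_t(x)$ lies in a run of period $p\ge t$, then $x$ lies in a run with period in $[t/\Delta..2p)$.*
4. *If a path from $x$ to $z$ has no move with length in $[t..t\Delta^3)$, then $z\in B_t(x')$ for some $x'\equiv_{t\Delta}x$.*

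*Proof.* (1) The multiples of $t\Delta$ are guards, and no position within distance $2t$ of them survives. An edge shorter than $t$ cannot pass one.

(2) Let $y'=y+p$, and let $(b,e,p)$ be the run of the move. Then $y\in[b..e-p)$. Since $y$ survives, it is farther than $p/\Delta$ from the guards $b$ and $e-p$. So its whole neighborhood of that radius is repeated at distance $p$.

(3) Let $P$ be the power of two with $P\le p<2P$, so that $P\ge t$. Let $I$ be the $P$-region containing the run. We claim that no edge shorter than $t$ leaves $I$.

An edge shorter than $P/\Delta$ cannot pass the guards at the ends of $I$. This covers all steps, because $P/\Delta\ge\Delta^2$. A move with length in $[P/\Delta..t)$ and one end in $I$ belongs to a light run with that period. This run meets $I$, so it is contained in $I$. Hence $x\in I$, and $x$ lies in a run with period in $[P/\Delta..2P)$.

(4) We follow the path and maintain a position $x'\equiv_{t\Delta}x$ such that the current position $y$ is in $B_t(x')$. Initially $x'=x$. An edge shorter than $t$ requires no change. Any other edge is a move from $y$ to $y+d$ with $|d|\ge t\Delta^3$. By (2), $y\equiv_{t\Delta^2}y+d$. By (1), $|x'-y|<t\Delta$, so $x'+d\equiv_{t\Delta}x'$.

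Take a path from $x'$ to $y$ with edges shorter than $t$. By (1), it stays within distance $t\Delta$ of $y$. Shifting it by $d$ preserves the variables at its positions, and therefore preserves survival and steps. A pair of surviving positions at distance $q$ is a move exactly when it lies in a substring of length $2q$ with smallest period $q$. For $q<t$, that substring is within distance $t\Delta+2t$ of $y$, so it is copied by the shift as well. Thus $y+d\in B_t(x'+d)$, and we replace $x'$ by $x'+d$. ∎

The next proof distinguishes two cases. If a component misses a whole range of periods, it consists of copies of one short substring. If it meets many well separated ranges, the number of occurrences of some variable doubles once for each range.

**Lemma 6.** *Every component of $G_F-\Gamma_2$ has at most $\sqrt n$ variables.*

*Proof.* Let $\mathcal C$ be the set of positions of a component. For $j\ge0$, put $r_j=\Delta^{7j}$ and $t_j=\Delta^3r_j$. Note that $\Delta^{7s}=2^{14s^2}\le\sqrt n$, so Lemma 5 applies to $t_j$ for all $j<s$. Say that $\mathcal C$ *meets range $j$* if one of its positions lies in a run with period in $[t_j..t_j\Delta^3)$.

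Suppose that $\mathcal C$ does not meet range $j$ for some $j<s$. Fix $x\in\mathcal C$. By parts (4) and (1) of Lemma 5, every variable of the component occurs at distance less than $t_j\Delta$ from $x$. So there are at most $2t_j\Delta\le\Delta^{7s}\le\sqrt n$ variables.

Now suppose that $\mathcal C$ meets all ranges $j<s$. We show by induction that for each $j\le s$ there is $x\in\mathcal C$ such that $F[x]$ occurs at least $2^j$ times within distance $r_j$ of $x$. This is trivial for $j=0$.

Given such an $x$ for $j<s$, follow a path from $x$ until it first reaches a position $z$ that lies in a run with period in $[t_j..t_j\Delta^3)$. This path has no move with length in that range, since the earlier end of such a move would have stopped it. By part (4), $z\in B_{t_j}(x')$ for some $x'\equiv_{r_j}x$, and so $x'\in\mathcal C$. By part (3), $x'$ lies in a run of period $p$ with
$$r_j\Delta^2\le p<2r_j\Delta^6 .$$
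This run has length at least $2p$, so it contains a position $x''\in\{x'-p,x'+p\}$. By part (2), $x''\equiv_{r_j}x'$. The neighborhoods of radius $r_j$ around $x'$ and $x''$ are disjoint, and each contains $2^j$ occurrences of $F[x']$. All these occurrences are within distance $p+r_j\le r_{j+1}$ of $x'$, which completes the induction.

For $j=s$ we obtain a variable outside $\Gamma_2$ with at least $h$ occurrences. This contradicts the definition of $\Gamma_2$. ∎

### 3.3 Combining the two cases

Fix $m=O(n\log n/h)$ that bounds both $|\Gamma_1|+|\Gamma_2|$ and the number of entries in a sketch.

**Algorithm 1.** Compute $F$, and return **false** if $\mathrm{Runs}(F)\ne R$. Then try every combination of

- a set $\Gamma$ of at most $m$ variables such that all components of $G_F-\Gamma$ have at most $\sqrt n$ variables,
- an assignment to $\Gamma$, and
- a prime $\pi\le n^4$.

For each combination, do the following.

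1. For each component $\mathcal C$, list the assignments to $\mathcal C$ that create no new short square in any interval whose variables all belong to $\mathcal C\cup\Gamma$.
2. Start a table with the assignment to $\Gamma$. Process the components one at a time, extending every stored partial assignment by every listed assignment to the next component. After each component, keep only one partial assignment for each value of the partial $\pi$-sketch.
3. For each complete assignment $\chi'$ in the final table, return $\chi'(F)$ if its set of runs is $R$.

If nothing has been returned, return **false**.

**Theorem 1.** *Algorithm 1 solves SIR in time $2^{O(n/2^{\sqrt{\log n}/7})}$, and outputs a solution if one exists.*

*Proof.* Any returned string has been checked in step 3. Conversely, let $\chi(F)$ be a solution. By Lemmas 4 and 6, the algorithm tries $\Gamma=\Gamma_1\cup\Gamma_2$ with the values given by $\chi$ and the prime of Lemma 4. The restriction of $\chi$ to each component is listed in step 1. Since sketches are additive, the final table contains an assignment $\chi'$ with the same sketch as $\chi$.

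By Lemma 4, $\chi'(F)$ has no new long square. The variables of a new short square would all lie in $\Gamma$, or all in $\mathcal C\cup\Gamma$ for one component $\mathcal C$. The first is impossible because $\chi'$ agrees with $\chi$ on $\Gamma$, and the second is excluded in step 1. By Lemma 2, $\chi'(F)$ is a solution.

There are $n^{O(m)}$ combinations, a table has at most $n^{4m}$ entries, and a component has at most $k^{\sqrt n}$ assignments. The total time is $2^{O(n\log^2n/h)}$, which is within the stated bound. ∎

## 4 Bridges

We turn to hardness. This section shows how to enforce arbitrary equalities by squares. It makes no attempt to avoid additional squares, because the encoding in Section 5 makes them harmless.

Let $X$ and $Y$ be nonempty strings. A *bridge* from $X$ to $Y$ is a string with prefix $X$ and suffix $Y$ in which every position of that suffix is linked to a position of that prefix. We write $X\xrightarrow{c}Y$ if there is a bridge of length at most $c$.

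**Lemma 7.**

1. *If $X\xrightarrow{c}Y$ and $Y\xrightarrow{d}Z$, then $X\xrightarrow{c+d}Z$.*
2. *We have $X\xrightarrow{2|X|}XX$, and $X\xrightarrow{3|X|}Y$ for every nonempty substring $Y$ of $X$.*
3. *If $X\xrightarrow{c}Y$, then $X\xrightarrow{2c+|X|}YX$.*

*Proof.* (1) Overlap the two bridges on $Y$.

(2) Use $XX$ and $XXUY$, where $UY$ is a prefix of $X$.

(3) Let $D$ be a bridge from $X$ to $Y$. The string $DDX$ has period $|D|$ and ends with $YX$. The final $X$ is linked to the initial $X$. The $Y$ that ends the second $D$ is linked to the $Y$ that ends the first, and thus to the initial $X$. ∎

**Lemma 8.** *Let $d\ge2$ and $j\ge0$ be integers. If $|X|\le d^j$ and $Y$ is a nonempty subsequence of $X$, then there is a bridge from $X$ to $Y$ of length at most $21\cdot2^jd^{j+1}$.*

*Proof.* Let $f(j)$ be the length needed in the worst case. Clearly $f(0)=1$.

For $j\ge1$, put $M=d^j$ and cut $X$ into at most $d$ blocks of length at most $M/d$. Write $Y=Y_1\cdots Y_q$ with $q\le d$, where each $Y_i$ is a nonempty subsequence of a block $X_i$. Define $W_{q+1}=X$ and $W_i=Y_iW_{i+1}$. Each $W_i$ has length at most $2M$ and contains $X$. Therefore
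$$W_{i+1}\xrightarrow{6M}X_i\xrightarrow{f(j-1)}Y_i .$$
By Lemma 7(3), there is a bridge from $W_{i+1}$ to $W_i$ of length at most $2f(j-1)+14M$. Composing these bridges leads from $X$ to $W_1=YX$, and a final bridge of length at most $6M$ leads to $Y$. Thus
$$f(j)\le2d\,f(j-1)+20\,d^{j+1}.$$
Dividing by $d^j$ and iterating gives $f(j)/d^j\le2^j(1+20d)\le21\cdot2^jd$. ∎

**Theorem 2.** *Given a string $Z$ of length $N\ge2$, we can construct in polynomial time a string $T$ of length $N2^{O(\sqrt{\log N})}$ over the letters of $Z$ with the following properties. It has $Z$ as a suffix, and any two positions of this suffix that carry the same letter are linked in $T$.*

*Proof.* Let $A$ consist of the letters of $Z$ in sorted order. Give each position of $A$ a different target position in $Z$ with the same letter. Radix sorting by target, starting with the least significant bit, transforms $A$ into $Z$ in $\lceil\log N\rceil$ rounds. A round replaces the current string $X$ by $X_0X_1$, where $X_0$ and $X_1$ are complementary subsequences of $X$. In particular, $X_0X_1$ is a subsequence of $XX$.

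Apply Lemma 8 to $XX$ with $d=2^{\lceil\sqrt{\log 2N}\rceil}$ and the least $j$ such that $d^j\ge2N$. Then $j\le\lceil\sqrt{\log2N}\rceil$ and $d^j\le2Nd$. Together with Lemma 7, this gives a bridge of length $N2^{O(\sqrt{\log N})}$ for each round. Let $T$ be their composition, a bridge from $A$ to $Z$.

Equal letters of $A$ are consecutive, so they are linked by squares of period one. Every position of the suffix $Z$ is linked to a position of $A$ with the same letter. This proves the linking property, and each construction used takes polynomial time. ∎

## 5 $k$-SIR is NP-Complete for $k\ge3$

Fix $k\ge3$ and put $q=(k-1)^2\ge4$. We reduce from $q$-colorability. Let $G=(V,E)$ be a simple graph without isolated vertices, with its edges oriented arbitrarily. We construct a *template* string $H$ over two constants $\mathtt a,\mathtt b$ and two symbols $x_v,y_v$ for each vertex $v$. The instance of $k$-SIR is $n=|H|$ and $R=\mathrm{Runs}(H)$.

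The *color block* of a vertex $v$ is the string of length 18
$$C_v=\mathtt a^3\,x_v\,\mathtt a\,x_v\,\mathtt a^5\,y_v\,\mathtt a^2\,y_v\,\mathtt a^3 .$$
Let $r=\max\{3,\lceil\log(|V|+2|E|)\rceil\}$. A *tag* is a string
$$\mathtt a^5\,\mathtt b\,D_1\cdots D_r\,\mathtt a^4,\qquad D_i\in\{\mathtt a^3\mathtt b\mathtt a^4\mathtt b,\ \mathtt a^4\mathtt b\mathtt a^3\mathtt b\}.$$
All tags have length $\ell=9r+10\ge37$. A *label* consists of four consecutive copies of one tag. Choose distinct labels $L_v$ for all vertices $v$, and $L_e,L'_e$ for all edges $e$.

Treating vertices and edges as letters, define a morphism $\mu$ by
$$\mu(v)=L_v\,C_v\,L_v,\qquad \mu(e)=L_e\,C_u\,L_u\,L_e\ \underline{C_u\,C_v}\ L'_e\,L_v\,C_v\,L'_e\quad\text{for } e=(u,v).$$
The underlined substring is called a *test*.

Let $Z$ be the concatenation of the three-letter strings $u\,e\,v$ over all edges $e=(u,v)$, and let $N=|Z|=3|E|$. Obtain $T$ from $Z$ by Theorem 2, and set $H=\mu(T)$. Then
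$$N\le n\le N2^{c_0\sqrt{\log N}}$$
for an absolute constant $c_0$.

**Lemma 9.** *If the instance has a solution, then $G$ is $q$-colorable.*

*Proof.* Let $w$ be a solution. By Lemma 1, $\mathrm{Sq}(w)=\mathrm{Sq}(H)$.

Consider one color block $C_v$ of $H$. It contains the squares
$$\mathtt ax_v\mathtt ax_v,\qquad x_v\mathtt ax_v\mathtt a,\qquad \mathtt{aa}y_v\mathtt{aa}y_v,\qquad y_v\mathtt{aa}y_v\mathtt{aa}.$$
Together with the squares $\mathtt{aa}$, these link all occurrences of $\mathtt a$ in the block, both occurrences of $x_v$, and both occurrences of $y_v$. So the corresponding substring of $w$ arises by replacing $\mathtt a,x_v,y_v$ with three letters $\alpha,\xi,\eta$. Since $\mathtt ax_v$ and $\mathtt ay_v$ are not squares, $\xi\ne\alpha$ and $\eta\ne\alpha$.

Every square of $T$ is mapped by $\mu$ to a square of $H$. By Theorem 2, all occurrences of the letter $v$ in the suffix $Z$ therefore give the same triple $(\alpha_v,\xi_v,\eta_v)$.

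For an edge $e=(u,v)$, the substring $\mu(u\,e\,v)$ of $\mu(Z)$ equals
$$L_u\,(C_uL_uL_e)^2\ \underline{C_u\,C_v}\ (L'_eL_vC_v)^2\,L_v .$$
The substrings $(C_uL_uL_e)^2C_u$ and $C_v(L'_eL_vC_v)^2$ link the two blocks of the test to the blocks in $\mu(u)$ and $\mu(v)$. The two blocks of the test meet in a square $\mathtt{aa}$, so $\alpha_u=\alpha_v$. The test is not a square of $H$, so $(\xi_u,\eta_u)\ne(\xi_v,\eta_v)$.

For each letter $\alpha$, number the pairs in $(\Sigma\setminus\{\alpha\})^2$ from $1$ to $q$. Giving each vertex $v$ the number of $(\xi_v,\eta_v)$ with respect to $\alpha_v$ yields a proper coloring. ∎

**Lemma 10.** *If $G$ is $q$-colorable, then the instance has a solution.*

*Proof.* Identify $\mathtt a$ and $\mathtt b$ with two different letters of $\Sigma$. Take a proper coloring of $G$ by pairs $(\xi_v,\eta_v)\in(\Sigma\setminus\{\mathtt a\})^2$, and obtain $w$ from $H$ by replacing each $x_v$ with $\xi_v$ and each $y_v$ with $\eta_v$. Every square of $H$ is a square of $w$. By Lemma 1, it suffices to prove the converse. Suppose, for a contradiction, that a square $(i,p)$ of $w$ matches $z$ with $z+p$, but $H[z]\ne H[z+p]$.

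Call a position a *mark* if it does not carry $\mathtt a$. The marks of $w$ and $H$ are the same, so $z$ and $z+p$ are both marks. Each mark has one of five *roles*: it is a $\mathtt b$, or the first or second $x$ of a color block, or the first or second $y$. The *gap* between consecutive marks is the number of $\mathtt a$'s between them. By construction, the gap determines both roles:

| gap | left mark | right mark |
|---|---|---|
| 1 | first $x$ | second $x$ |
| 2 | first $y$ | second $y$ |
| 3, 4, 9 | $\mathtt b$ | $\mathtt b$ |
| 5 | second $x$ | first $y$ |
| 6 | second $y$ | first $x$ |
| 7 | $\mathtt b$ | first $x$ |
| 8 | second $y$ | $\mathtt b$ |

Suppose first that each half of the square has only one mark. Then $z$ and $z+p$ are consecutive marks, and the gap between them is at most the sum of the two neighboring gaps. Since $H[z]\ne H[z+p]$, this gap is $5$, $6$, $7$ or $8$. But the neighboring gaps then sum to at most $3$, $3$, $5$ or $6$, respectively, a contradiction.

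So each half has at least two marks. One of the gaps next to $z$ lies entirely between two marks of the first half, and it is repeated next to $z+p$. Hence $z$ and $z+p$ have the same role. They therefore lie at the same offset in color blocks $C_u$ and $C_v$ with $u\ne v$. These two blocks either form a test or have a label between them.

*Case 1: the blocks form a test.* Then $p=18$ and $(u,v)$ is an edge. Let the test start at position $c$. The positions $c-4$ and $c+39$ lie in the surrounding labels and carry $\mathtt a$, whereas $c+14$ and $c+21$ are marks. So the first half of the square contains neither $c-4$ nor $c+21$. As it contains $z$, it is a subinterval of $[c-3..c+21)$ of length 18. It thus contains $[c+3..c+15)$, which includes all four marks of $C_u$. This gives $(\xi_u,\eta_u)=(\xi_v,\eta_v)$, although the coloring is proper.

*Case 2: a label lies between the blocks.* Then $p\ge4\ell+18$, so the first half extends at least $2\ell$ positions to the left or to the right of $z$. On that side, the marks around $z$ and $z+p$ form the same pattern over $2\ell\ge\ell+36$ positions. This stretch covers the rest of the color block, a second color block if one is adjacent, and the nearest tag.

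A color block begins and ends with exactly three $\mathtt a$'s, while a tag begins with five and ends with four. So the pattern tells whether a color block is adjacent, and it identifies the tag. The definition of $\mu$ shows that this information determines the vertex of the block:

| vertex of the block | on its left | on its right |
|---|---|---|
| the vertex $v'$ | $L_{v'}$ | $L_{v'}$ |
| the tail of $e$ | $L_e$ | a color block, then $L'_e$ |
| the head of $e$ | $L_e$, then a color block | $L'_e$ |

Every context that occurs is listed, and no context appears twice in one column. Hence $u=v$, a contradiction. ∎

ETH states that 3-SAT with $n$ variables cannot be solved in time $2^{o(n)}$. It implies that 3-colorability cannot be decided in time $2^{o(|V|+|E|)}$ [10].

**Theorem 3.** *For every fixed $k\ge3$, $k$-SIR is NP-complete. Moreover, there is an absolute constant $c$ such that, unless ETH fails, $k$-SIR cannot be solved in time $2^{O(n/2^{c\sqrt{\log n}})}$.*

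*Proof.* The runs of a candidate string can be computed in polynomial time, so $k$-SIR is in NP.

Adding $q-3$ universal vertices reduces 3-colorability to $q$-colorability. This increases the size of the graph by a constant factor and leaves no isolated vertices. Lemmas 9 and 10 then give a polynomial-time reduction to $k$-SIR.

For $c=c_0+1$, the bounds on $n$ give
$$n/2^{c\sqrt{\log n}}\le N/2^{\sqrt{\log N}}=o(N).$$
An algorithm with the stated running time would thus decide 3-colorability in time $2^{o(|V|+|E|)}$. ∎

## A Counting Dense Runs and Matches

*Proof of Lemma 3.* A *$d$-block* is an interval $[jd..(j+1)d)\subseteq[0..n)$ with $j$ an integer. Every interval of length at least $2d$ in $[0..n)$ contains a $d$-block.

By the periodicity lemma, distinct runs with periods $q$ and $q'$ overlap in fewer than $q+q'$ positions. Since $h\ge16$, two distinct $P$-dense runs cannot contain the same $P/8$-block. Each $P$-dense run contains such a block among its first $P/4$ positions, and also among its last $P/4$ positions. So there are at most $8n/P$ of these runs, and only $O(1)$ of them begin or end in any interval of length $P$.

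Now consider a nonperiodic $P$-match with shift $p$, and choose a $P/4$-block $J$ inside it. A match is determined by its shift and any one of its positions.

Suppose that $w[J]$ has no period at most $P/h$. Then any two occurrences of $w[J]$ are more than $P/h$ apart, so at most $h$ shifts in $[P..2P)$ are possible for this block. This accounts for at most $4hn/P$ matches.

Otherwise, let $q\le P/h$ be the smallest period of $w[J]$. Then $J$ and $J+p$ lie in $P$-dense runs $(b,e,q)$ and $(b',e',q)$. The match is nonperiodic, so it is not contained in $[b..e)$. It therefore contains the position $e$ or the position $b-1$.

In the first case, the break in the period at $e$ is repeated at $e+p$, so $e'=e+p$. In the second case, $b'=b+p$ for the same reason. Hence the match is determined by the two runs and the choice of side. There are $O(n/P)$ choices for the first run. Since $P\le p<2P$, each leaves $O(1)$ choices for the second. This accounts for $O(n/P)$ further matches. ∎
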